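\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}

\begin{document}
\title[Principal blocks with four characters]
{Principal $p$-blocks with four characters, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koshitani and Sakurai determined the Sylow $p$-subgroups of a finite group whose
principal $p$-block has four irreducible ordinary characters.
We give a short proof of their theorem from Brauer's classical block theory.
The classification of finite simple groups is not used.
\end{abstract}
\maketitle

\section{Introduction}

How the number $k(B)$ of irreducible ordinary characters in a $p$-block $B$ is related to
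a defect group $D$ is a question that goes back to Brauer \cite[Problems 20 and 21]{Bra63}.
The value $k(B)=1$ characterizes $D=1$, and Brandt \cite{Bra82} showed that $k(B)=2$
characterizes $|D|=2$. For principal blocks, Belonogov \cite{Bel90} proved that $k(B)=3$
forces $|D|=3$. Koshitani and Sakurai took the next step. Write $\ell(B)$ for the number of
irreducible Brauer characters in $B$.

\begin{Theorem}[Koshitani--Sakurai \cite{KS20}]\label{main}
Let $G$ be a finite group, $D$ a Sylow $p$-subgroup of $G$, and $B$ the principal
$p$-block of $G$.
\begin{enumerate}
\item[\rm (i)] If $k(B)=4$ and $\ell(B)=2$, then $D\cong C_5$.
\item[\rm (ii)] If $k(B)=4$ and $\ell(B)=3$, then $D\cong C_2\times C_2$.
\end{enumerate}
\end{Theorem}

The proof in \cite{KS20} reduces the theorem to simple groups and applies the classification
of finite simple groups ({\sf CFSG}), as well as several deep results that depend on it.
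Hung, Sambale and Tiep \cite[\S1]{HST21} later obtained (ii) quickly from their bound for
$\ell(B)$ in groups with a single class of non-trivial $p$-elements.
Hung and Schaeffer Fry \cite{HS23} proved $k(B)\geq 2\sqrt{p-1}$ for principal blocks of
positive defect, and a preprint of Fan \cite{Fan26} extends this to all blocks of positive defect.
Hung, Schaeffer Fry and Vallejo \cite{HSV23} described the Sylow subgroups when the principal
block has at most five characters of height zero. All of these results rest on the {\sf CFSG}.
Arbitrary blocks with four characters are treated in \cite{MRS21}, assuming the
Alperin--McKay conjecture.

We prove Theorem \ref{main} from textbook block theory, with no reduction to simple groups
and no machine computation. We know of no earlier proof that avoids the {\sf CFSG}.
The main tool is the inequality
\[
\Big|\sum_{g\ p\text{-regular}}\theta(g)\Big|\ \leq \sum_{g\ p\text{-regular}}|\theta(g)|^2,
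\]
valid for every generalized character $\theta$. For odd $p$, each part of the theorem
comes from applying it to one $\theta$, which is found by the Euclidean algorithm.
The prime $2$ is handled by a congruence modulo $8$.

\begin{Remark}
The ingredients are classical, and what we contribute is their combination in \S\S4--5.
The inequality is proved by Burnside's Galois argument for zeros of characters
(see \cite[(3.14) and (3.15)]{Isa76}).
The identity for Frobenius--Schur indicators in Lemma \ref{constant}(ii) is a special case of a
formula of Brauer \cite[Theorem (4A)]{Bra66}, which Murray \cite{Mur19} has applied to blocks
with cyclic defect groups. The bound $|D|\leq4$ in \S3 is known from
Landrock's congruences \cite{Lan81}. The quadratic form given by the inverse Cartan matrix
goes back to Brauer, and many uses of the reduction of such forms can be found in \cite{Sam14}.
As in \cite{KS20}, we read off the classes of $p$-elements from Brauer's formula for $k(B)-\ell(B)$.
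\end{Remark}

\begin{Notation}
The symbols $G$, $p$, $D$ and $B$ keep the meaning they have in the first sentence of
Theorem \ref{main}, and $q:=|D|$. For a finite group $H$, let $B_0(H)$ be its principal $p$-block,
$H_{p'}$ its set of $p$-regular elements, and $|H|_p$ the $p$-part of its order.
Let $U$ be a set of representatives of the conjugacy classes of non-trivial $p$-elements of $G$, and let
\[
s(G):=1-|G_{p'}|/|G|
\]
be the proportion of $p$-singular elements. The usual inner product of class functions on $G$ is
$\langle\ ,\ \rangle$. For class functions $\alpha,\beta$ defined at least on $G_{p'}$, put
\[
[\alpha,\beta]:=\frac{q}{|G|}\sum_{g\in G_{p'}}\alpha(g)\overline{\beta(g)}.
\]
Both the trivial character and the trivial Brauer character are written $1_G$.
\end{Notation}

The quoted facts and the inequality are collected in \S2, and \S3 disposes of $p=2$.
Parts (ii) and (i) of Theorem \ref{main} are proved in \S4 and \S5 respectively.

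\section{Preliminaries}

The first lemma states the block theory that we take from the literature.

\begin{Lemma}[Brauer]\label{brauer}
\leavevmode
\begin{enumerate}
\item[\rm (i)] If $\chi\in\Irr(G)$ lies outside $B$, then $[1_G,\chi]=0$.
The matrix $([\varphi,\psi])_{\varphi,\psi\in\IBr(B)}$ equals $qC_B^{-1}$, where $C_B$ is the
Cartan matrix of $B$, and the largest elementary divisor of $C_B$ is $q$.
In particular, $[\ ,\ ]$ takes integer values on $\mathbb Z\,\IBr(B)$.
\item[\rm (ii)] We have $k(B)-\ell(B)=\sum_{u\in U}\ell(B_0(C_G(u)))$. A finite group $H$
satisfies $\ell(B_0(H))=1$ if and only if it is $p$-nilpotent.
\item[\rm (iii)] If $u$ is a $p$-element and $C_G(u)$ is $p$-nilpotent, then $\chi(uy)=\chi(u)$
for all $\chi\in\Irr(B)$ and $y\in C_G(u)_{p'}$.
\item[\rm (iv)] If $q=p$, then $k(B)=\ell(B)+(p-1)/\ell(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All references are to \cite{Nav98}. For (i) see Theorems 2.13 and 3.26, and for (ii) see
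Theorems 5.12 and 6.7 and Corollary 6.13. In (iii), the second and third main theorems
(Theorems 5.2 and 6.7) show that $y\mapsto\chi(uy)$ is a linear combination of the irreducible
Brauer characters of $B_0(C_G(u))$, and the trivial one is the only such character.
Part (iv) belongs to Brauer's theory of Sylow subgroups of prime order; see Chapter 11, or \cite{Dad66}.
\end{proof}

\begin{Lemma}\label{count}
\leavevmode
\begin{enumerate}
\item[\rm (i)] The integer $[1_G,1_G]=q(1-s(G))$ is prime to $p$.
\item[\rm (ii)] We have $s(G)=\sum_{u\in U}|C_G(u)_{p'}|/|C_G(u)|$. The term belonging to $u$ is
at most $1/p$, and it equals $1/|C_G(u)|_p$ if $C_G(u)$ is $p$-nilpotent.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Letting $D$ act by conjugation, we get $|G_{p'}|\equiv|C_G(D)_{p'}|\pmod p$.
The group $C_G(D)$ is the direct product of $Z(D)$ and a $p'$-group, so $p\nmid|G_{p'}|$.
Finally, $[1_G,1_G]=|G_{p'}|/|G:D|$.

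(ii) Exactly $|G:C_G(u)|\,|C_G(u)_{p'}|$ elements of $G$ have $p$-part conjugate to $u$,
which gives the formula. The bound holds because the subsets $u^iC_G(u)_{p'}$ of $C_G(u)$,
$0\leq i<p$, are disjoint. If $C_G(u)$ is $p$-nilpotent, then $C_G(u)_{p'}$ is its normal $p$-complement.
\end{proof}

\begin{Lemma}\label{key}
Let $\theta$ be an integer combination of ordinary characters, or of Brauer characters, of $G$. Then
\[
\big|[\theta,1_G]\big|\leq[\theta,\theta].
\]
\end{Lemma}

\begin{proof}
Let $X:=\{g\in G_{p'}\mid\theta(g)\neq0\}$, and let $\zeta$ be a primitive $|G|$-th root of unity.
For $g\in G_{p'}$, the restriction of $\theta$ to $\langle g\rangle$ is a generalized character.
So $\theta(g)\in\mathbb Z[\zeta]$, and for $m$ prime to $|G|$ the automorphism $\zeta\mapsto\zeta^m$
sends $\theta(g)$ to $\theta(g^m)$. Hence $g\mapsto g^m$ permutes $X$, and
$N:=\prod_{g\in X}\theta(g)$ is a non-zero rational integer.
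As $t^2-t\geq t-1\geq\log t$ for $t>0$, we obtain
\[
\sum_{g\in X}\big(|\theta(g)|^2-|\theta(g)|\big)\geq\log|N|\geq0.
\]
The triangle inequality finishes the proof.
\end{proof}

\section{What happens if $k(B)=4$ and $p=2$}

The following result will allow us to take $p$ odd in the other two sections.

\begin{Theorem}\label{two}
If $p=2$, $k(B)=4$ and $\ell(B)>1$, then $D\cong C_2\times C_2$ and $\ell(B)=3$.
\end{Theorem}

\begin{proof}
Let $\delta$ be the class function with value $q$ on $G_{2'}$ and $0$ elsewhere.
Then $\langle\delta,\chi\rangle=[1_G,\chi]$ for $\chi\in\Irr(G)$. By Lemma \ref{brauer}(i),
\[
q\,[1_G,1_G]=\langle\delta,\delta\rangle=\sum_{\chi\in\Irr(B)}[1_G,\chi]^2
\]
is a sum of four integer squares. At least one of them is odd by Lemma \ref{count}(i).
Such a sum is not divisible by $8$, so $q\leq4$.

By Lemma \ref{brauer}(ii), $G$ is not $2$-nilpotent. Burnside's normal complement theorem
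therefore shows that $N_G(D)$ induces a non-trivial automorphism of odd order on $D$.
Thus $D\cong C_2\times C_2$, and we may take $U=\{u\}$ with $u\in D$.
An automorphism of $D$ of odd order that fixes $u$ is trivial, so $C_G(u)$ is $2$-nilpotent
by the same theorem. Now Lemma \ref{brauer}(ii) gives $k(B)-\ell(B)=1$.
\end{proof}

\section{What happens if $k(B)=4$ and $\ell(B)=3$}

Here we establish part (ii) of Theorem \ref{main}.

\begin{Theorem}\label{ell3}
If $k(B)=4$ and $\ell(B)=3$, then $p=2$ and $D$ is a Klein four group.
\end{Theorem}

We first describe the values of the characters of $B$ on $p$-singular elements.

\begin{Lemma}\label{constant}
Suppose that $k(B)-\ell(B)=1$, and write $\Irr(B)=\{1_G,\chi_1,\dots,\chi_n\}$.
Then $s(G)=1/q$, and each $\chi_i$ is constant on the $p$-singular elements, with a non-zero
integer value $a_i$. Moreover:
\begin{enumerate}
\item[\rm (i)] $q=1+a_1^2+\dots+a_n^2$ and $\gcd(a_1,\dots,a_n)=1$;
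\item[\rm (ii)] if $p$ is odd, then $\varepsilon_1a_1+\dots+\varepsilon_na_n=0$, where
$\varepsilon_i:=|G|^{-1}\sum_{g\in G}\chi_i(g^2)$ is the Frobenius--Schur indicator of $\chi_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{brauer}(ii), $U$ consists of one element $u$, and $C_G(u)$ is $p$-nilpotent.
We may choose $u\in Z(D)$, so $s(G)=1/q$ by Lemma \ref{count}(ii).
By Lemma \ref{brauer}(iii), $\chi_i$ has the value $a_i:=\chi_i(u)$ on every $p$-singular element.
The Galois conjugates of $a_i$ are the numbers $\chi_i(u^m)=a_i$ with $m$ prime to $|G|$,
so $a_i\in\mathbb Z$. If $a_i=0$, then restriction to $D$ gives $q\mid\chi_i(1)$.
Then $\chi_i$ has defect zero and is alone in its block, which is false.

Let $\Theta$ be the class function with value $q$ on the $p$-singular elements and $0$ elsewhere.
For an irreducible character $\chi$ outside $B$ we have
$\langle\Theta,\chi\rangle=q\langle1_G,\chi\rangle-[1_G,\chi]=0$.
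Since $s(G)=1/q$, we also have $\langle\Theta,1_G\rangle=1$ and $\langle\Theta,\chi_i\rangle=a_i$. Hence
\[
\Theta=1_G+a_1\chi_1+\dots+a_n\chi_n.
\]
Evaluating at $u$ and at the identity gives $q=1+\sum a_i^2$ and $0=1+\sum a_i\chi_i(1)$,
which proves (i). If $p$ is odd, then $g^2$ is $p$-singular exactly when $g$ is. Thus
\[
1+\sum_i\varepsilon_ia_i=\frac1{|G|}\sum_{g\in G}\Theta(g^2)=\frac1{|G|}\sum_{g\in G}\Theta(g)=1,
\]
which proves (ii).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ell3}}]
In view of Theorem \ref{two}, we assume that $p$ is odd and derive a contradiction.
Apply Lemma \ref{constant} with $n=3$. Recall that $\varepsilon_i=\pm1$ if $\chi_i$ is real,
and $\varepsilon_i=0$ otherwise. Complex conjugation permutes $\chi_1,\chi_2,\chi_3$, so either
one or all three of them are real. As the $a_i$ are non-zero, Lemma \ref{constant}(ii) rules out
the first possibility and gives a relation $\pm a_1\pm a_2\pm a_3=0$. After renumbering,
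Lemma \ref{constant}(i) yields
\[
w:=(|a_1|,|a_2|,|a_3|)=(a,b,a+b),\qquad q=1+\|w\|^2,
\]
where $a$ and $b$ are coprime positive integers.

Choose $r$ with $1\leq r\leq a$ and $rb\equiv1\pmod a$. Then $rb-ta=1$ for an integer $t$ with
$0\leq t<b$. Put
\[
x=(x_1,x_2,x_3):=(r,t,r+t),\qquad y:=w-x.
\]
These vectors have non-negative entries, so $x\cdot y\geq0$. In each of them the third entry is
the sum of the first two, so $\|x\|^2$ and $\|y\|^2$ are even.
The cross products are $x\times w=x\times y=(-1,-1,1)$, whence
\begin{equation}\label{lagrange}
\|x\|^2\|w\|^2-(x\cdot w)^2=3=\|x\|^2\|y\|^2-(x\cdot y)^2.
\end{equation}

Consider the generalized character $\theta:=\sum_{i=1}^3\operatorname{sgn}(a_i)\,x_i\chi_i$.
It has the value $x\cdot w$ on each of the $|G|/q$ elements that are $p$-singular. Therefore
\begin{align*}
[\theta,1_G]&=q\langle\theta,1_G\rangle-x\cdot w=-(\|x\|^2+x\cdot y),\\
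[\theta,\theta]&=q\langle\theta,\theta\rangle-(x\cdot w)^2
=(1+\|w\|^2)\|x\|^2-(x\cdot w)^2=\|x\|^2+3.
\end{align*}
Lemma \ref{key} now says that $x\cdot y\leq3$.

By (\ref{lagrange}), $x\cdot y$ is odd, and there are two cases: either $x\cdot y=1$ and
$\|x\|^2=\|y\|^2=2$, or $x\cdot y=3$ and $\{\|x\|^2,\|y\|^2\}=\{2,6\}$.
Accordingly, $q=1+\|x+y\|^2$ is $7$ or $15$. But $15$ is not a prime power, and $q=7$ gives
$k(B)=3+6/3=5$ by Lemma \ref{brauer}(iv). This is the required contradiction.
\end{proof}

\section{What happens if $k(B)=4$ and $\ell(B)=2$}

It remains to establish part (i) of Theorem \ref{main}.

\begin{Theorem}\label{ell2}
If $k(B)=4$ and $\ell(B)=2$, then $q=p=5$.
\end{Theorem}

The point is that $\ell(B)=2$ forces $G$ to have many $p$-singular elements, whatever the value of $k(B)$.

\begin{Lemma}\label{third}
If $p$ is odd and $\ell(B)=2$, then $s(G)\geq1/3$.
\end{Lemma}

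\begin{proof}
Since $\ell(B)>1$, we have $D\neq1$. Suppose that $s(G)<1/3$. Then the integer $a:=[1_G,1_G]$ satisfies
\[
2q/3<a<q.
\]
Write $\IBr(B)=\{1_G,\varphi\}$. Division with remainder gives $m\in\mathbb Z$ and a sign such that,
for $\theta:=\pm(\varphi-m1_G)$, the integer $b:=[\theta,1_G]$ satisfies $0\leq b\leq a/2$.
The integer $c:=[\theta,\theta]$ is positive, and $b\leq c$ by Lemma \ref{key}.

As $\{1_G,\theta\}$ is a basis of $\mathbb Z\,\IBr(B)$, Lemma \ref{brauer}(i) shows that
$ac-b^2=q^2/\det C_B$. This integer divides $q$, because $q$ divides $\det C_B$. On the other hand,
\[
ac-b^2\geq ac-\frac a2\,c=\frac{ac}2>\frac{qc}3.
\]
A proper divisor of the odd number $q$ is at most $q/3$. Hence $ac-b^2=q$ and $c\leq2$.
From $ac\geq q>a$ we get $c=2$. Since $q=2a-b^2$ is odd and $0\leq b\leq2$, we get $b=1$.
Thus $a=(q+1)/2\leq2q/3$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ell2}}]
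The prime $p$ is odd by Theorem \ref{two}. Suppose that $q\geq p^2$.
For $u\in D$, the group $C_D(u)$ either equals $D$ or properly contains $Z(D)$.
So $|C_G(u)|_p\geq p^2$ for all $u\in U$. By Lemma \ref{brauer}(ii), either $|U|=1$, or $|U|=2$
and both centralizers are $p$-nilpotent. Lemmas \ref{third} and \ref{count}(ii) give
\[
\frac13\leq s(G)\leq\max\Big\{\frac1p,\frac2{p^2}\Big\}=\frac1p.
\]
Hence $p=3$ and $s(G)=1/3$. But then $[1_G,1_G]=2q/3$ is divisible by $3$, contrary to
Lemma \ref{count}(i).

Therefore $q=p$. Lemma \ref{brauer}(iv) reads $4=2+(p-1)/2$, so $p=5$.
\end{proof}

Theorems \ref{ell3} and \ref{ell2} together prove Theorem \ref{main}.

\begin{Remark}
Belonogov's theorem, which is reproved in \cite[\S3]{KS20} by means of the {\sf CFSG}, was not used
above, and it follows from the same lemmas. Let $k(B)=3$. If $\ell(B)=1$, then $G$ is $p$-nilpotent
and $\Irr(B)$ is inflated from $\Irr(D)$, so $|D|=3$. If $\ell(B)=2$, then Lemma \ref{constant} gives
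$s(G)=1/q$ and $q=1+a_1^2+a_2^2\geq3$. A number of this form is not divisible by $4$, so $p$ is odd,
and Lemma \ref{third} gives $q=3$.
\end{Remark}

\end{document}
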